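\documentclass[12pt,oneside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\down}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\title[On accumulation of thresholds]{On accumulation of threefold log canonical thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Prokhorov's theorem that, inside $(1/2,1]$,
log canonical thresholds of threefolds accumulate exactly at the numbers
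$1/2+1/n$ with $n\ge 3$. No boundedness or ACC theorem is quoted.
\end{abstract}

\maketitle

\section{Introduction}
This note gives a new proof of the main result of \cite{Pr2}.
For a complex variety $X$ with log canonical singularities and an
effective integral $\QQ$-Cartier divisor $F\neq 0$, the
\emph{log canonical threshold} $c(X,F)$ is the largest $c$ for which
$(X,cF)$ is log canonical. Write $\T_d\subset[0,1]$ for the set of these
numbers with $\dim X=d$, and $\partial\T_d$ for the set of its
accumulation points. Koll\'ar \cite{Ko2} predicted that thresholds
accumulate at the thresholds of one dimension less. Prokhorov established
the following case.

\begin{theorem}[\cite{Pr2}]
\label{main}
\[
\partial\T_3\cap\left[\tfrac12,1\right]
=\T_2\cap\left[\tfrac12,1\right)
=\left\{\tfrac12\right\}\cup
\left\{\tfrac12+\tfrac1n \;\middle|\; n\in\ZZ,\ n\ge 3\right\}.
\]
\end{theorem}

We have corrected the end points in the formula of \cite{Pr2}: the number
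$\frac12$ lies in both $\T_2$ and $\partial\T_3$, whereas $1$ lies only in
$\T_2$.

The equality $\max\partial\T_3=\frac56$ was obtained earlier in
\cite{Pr1}. Koll\'ar's conjecture was later proved for threefolds by
McKernan and Prokhorov \cite{MP}, and in all dimensions by Hacon,
McKernan and Xu \cite[Th.~1.11]{HMX}. The papers \cite{Pr1,Pr2,MP} rest on
Alexeev's boundedness theorem \cite{A2}, and \cite{HMX} rests on the
global ACC theorem. For threefolds one is led to a sequence of log
surfaces with $K_S+\Theta\equiv0$, and the delicate case is that of log
discrepancies tending to zero. In \cite{Pr2} it is split according to
whether one or several divisors have small log discrepancy, and
boundedness is applied again on a new model. In \cite{MP} two such
divisors are produced and their coefficients are traded against each
other.

We replace this analysis by an estimate on a single surface. For
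$0<c\le1$ put
\[
\Phi_c^+:=\left\{1-\tfrac{1-kc}{m}\;\middle|\; k,m\in\NN,\ kc\le1\right\},
\qquad
\Phi_c:=\Phi_c^+\cup\left\{1-\tfrac1m\;\middle|\; m\in\NN\cup\{\infty\}\right\},
\]
where $\NN=\{1,2,\dots\}$. We say that $c$ \emph{has gap} $\delta>0$ if no
finite sum of elements of $\Phi_c$ (repetitions allowed) lies in the open
interval $(2,2+\delta)$.

\begin{proposition}
\label{gap}
Suppose that $c$ has gap $\delta$. Let $(S,\Theta)$ be a projective klt
log surface with $K_S+\Theta\equiv0$ and coefficients in $\Phi_c$. Then
every prime divisor on or over $S$ has log discrepancy at least
$\delta^2/36$.
\end{proposition}

The reason is as follows. A divisor $E$ with small log discrepancy can be
placed on a surface of Picard number one, where adjunction and the gap
force $E^2$ to be large. Then, for any ruling of the minimal resolution,
\emph{all} horizontal exceptional curves have coefficients close to $1$,
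and a general fiber violates the gap. This use of the ruling is the point
of the note. The use of adjunction together with such a gap goes back to
\cite{Ko1}, where the coefficients are standard and $\delta=\frac1{42}$.

The other ingredients are known, and we include their proofs. The
reduction to surfaces in Section~\ref{prelim} follows
\cite[\S\S4--6]{MP} and \cite[\S3]{Pr2}. All that remains of boundedness
is a bound for one Picard number in Lemma~\ref{finite}. Such a bound is
due to Alexeev and Mori \cite{AM}; we obtain it in a few lines from a
weighted count of nodes taken from Bie \cite[\S2.5]{Bie}.

\section{Preliminary results}
\label{prelim}
\subsection*{Notation}
We work over $\CC$, with quasiprojective varieties, rational boundaries
and the terminology of \cite{KM}. The log discrepancy of a prime divisor
$E$ for the pair under discussion is denoted by $\alpha(E)$; thus a
divisor with coefficient $b$ has $\alpha=1-b$. The notation
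$\Theta\in\Phi_c$ refers to the coefficients of $\Theta$.

A \emph{Calabi--Yau pair} is a projective lc pair $(S,\Theta)$ with
$K_S+\Theta\equiv0$. It is a \emph{$c$-pair} if $\Theta\in\Phi_c$ and some
coefficient lies in $\Phi_c^+$. Let $\N$ be the set of $c\in(0,1]$ such
that $2$ is a sum of elements of $\Phi_c$, at least one of which lies in
$\Phi_c^+$. A one-dimensional $c$-pair is $\PP^1$ with a boundary of
degree $2$, so its existence implies $c\in\N$. Also $\frac1k\in\N$ for
$k\in\NN$, because $1\in\Phi_{1/k}^+$.

Besides the MMP for surfaces, we quote only the following standard facts.
\begin{enumerate}
\item[(A)]
An lc pair $(X,D)$ has a crepant projective birational model $(Y,D_Y)$
which is $\QQ$-factorial and dlt, and on which all exceptional divisors
have coefficient $1$ \cite[Th.~3.1]{KK}.
\item[(B)]
An exceptional divisor with $\alpha<1$ over a klt pair can be extracted
by a projective birational morphism having no other exceptional divisor
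\cite[Cor.~1.4.3]{BCHM}.
\item[(C)]
The surface underlying a dlt pair is klt and $\QQ$-factorial. A projective
klt surface with $-K$ ample is rational.
\item[(D)]
(Adjunction, \cite[\S3]{Sh}, \cite[Ch.~4]{Ko3}.) Let $(Y,S+B)$ be a
$\QQ$-factorial lc pair with $S$ prime. On the normalization $S^\nu$ we
have $(K_Y+S+B)|_{S^\nu}=K_{S^\nu}+\Diff(B)$, where $\Diff(B)$ is a
boundary. Its coefficient at a prime divisor $P$ is
\begin{equation}
\label{diff}
\lambda=1-\frac{1-(b_1+\dots+b_s)}{r},\qquad r\in\NN\cup\{\infty\}.
\end{equation}
Here $b_1,\dots,b_s>0$ are the coefficients of the components of $B$
containing the image of $P$, each listed one or more times, and $r=\infty$
occurs only if $s=0$. In particular, $\sum b_i\le1$. If $(Y,S+B)$ is dlt,
then $S$ is normal and $(S,\Diff(B))$ is dlt.
\end{enumerate}

\begin{lemma}
\label{closed}
If all $b_i$ in \eqref{diff} lie in $\Phi_c$, then $\lambda\in\Phi_c$. If
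moreover one of them lies in $\Phi_c^+$, then $\lambda\in\Phi_c^+$.
\end{lemma}

\begin{proof}
The cases $s=0$ and $s=b_1=1$ are clear. Otherwise write
$b_i=1-(1-k_ic)/m_i$ with $m_i\in\NN$ and $k_i\ge0$, taking $k_i>0$ if
$b_i\in\Phi_c^+$. If two of the $m_i$ exceed $1$, then $\sum b_i\le1$
forces $s=2$, $k_1=k_2=0$ and $\lambda=1$. If not, we may assume
$m_2=\dots=m_s=1$. Then $\lambda=1-(1-kc)/(rm_1)$ with
$k=k_1+m_1(k_2+\dots+k_s)$.
\end{proof}

\begin{lemma}
\label{local}
Let $(X,\Delta)$ be an lc pair of dimension $2$ or $3$, let $F\ne0$ be an
effective $\QQ$-Cartier divisor, and let $t$ be the largest number for
which $(X,D:=\Delta+tF)$ is lc. Suppose that $t>0$ and that no component
of $F$ lies in $\down{D}$. Then there is a dlt Calabi--Yau pair
$(S,\Theta)$ with $0<\dim S<\dim X$ whose coefficients have the form
\eqref{diff}, each $b_i$ being $1$ or a coefficient of $D$. For at least
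one coefficient of $\Theta$, some $b_i$ is the coefficient in $D$ of a
component of $F$.
\end{lemma}

\begin{proof}
Take $f\colon(Y,D_Y)\to(X,D)$ as in (A) and write $f^*F=F_Y+G$, where
$F_Y$ is the proper transform and $G\ge0$ is exceptional. Since $F_Y$ is
supported in the fractional part of the dlt boundary $D_Y$, it contains no
lc center. So $(Y,D_Y+\eta F_Y)$ is lc for small $\eta>0$, and $G\ne0$ by
the maximality of $t$.

Let $Z$ be maximal among the images of the components of $G$. Each fiber
of $f$ over $Z$ is connected, lies in $\Supp F_Y\cup\Supp G$ and meets
both sets, so it meets their intersection. Hence $G$ has a component $S$
with $f(S\cap\Supp F_Y)=f(S)=Z$. The intersection $S\cap\Supp F_Y$ is a
divisor on $S$, as $Y$ is $\QQ$-factorial. If $Z$ is a point, take
$(S,\Diff(D_Y-S))$. If $Z$ is a curve, restrict this pair to a general
fiber of the Stein factorization of $S\to Z$.
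\end{proof}

\subsection{}
\label{mmp}
Let $(S,\Theta)$ be a dlt Calabi--Yau surface and let $E$ be a component
of $\Theta$, with coefficient $\vartheta>0$. By the \emph{$E$-positive
MMP} we mean the MMP for $K_S+\Theta-\vartheta E\equiv-\vartheta E$. A
curve $R$ contracted by a birational step has $E\cdot R>0>R^2$, so it
meets $E$ and differs from $E$. These steps are crepant for $K_S+\Theta$
and preserve $\QQ$-factoriality. As $-E$ is never nef, the program ends
with a surface of Picard number one or with a $\PP^1$-fibration on which
$E$ is horizontal.

\begin{corollary}
\label{reduction}
Let $c\in(0,1]\setminus\N$. Then $c\notin\T_2$. If $c\in\T_3$, there is a
two-dimensional klt $c$-pair $(S,\Theta)$ with $\rho(S)=1$.
\end{corollary}

\begin{proof}
Suppose $c=c(X,F)$ with $\dim X\in\{2,3\}$. Since $1/c\notin\NN$, we have
$\down{cF}=0$ and $1\notin\Phi_c^+$. Lemmas~\ref{local} and~\ref{closed}
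give a dlt $c$-pair $(S,\Theta)$ with $0<\dim S<\dim X$. There are no
one-dimensional $c$-pairs, so $\dim S=2$ and $\dim X=3$.

Choose a component $E$ with coefficient in $\Phi_c^+$ and run the
$E$-positive MMP. It ends with $\rho=1$, since otherwise a general fiber
would be a $c$-pair. A component $\Gamma$ of $\down\Theta$ would meet $E$
on some model: either just before $\Gamma$ is contracted, or at the end.
By (D) and Lemma~\ref{closed}, its normalization would then be a
one-dimensional $c$-pair. So $\down\Theta=0$. Thus the initial dlt pair is
klt, and so is the final one.
\end{proof}

\subsection{}
\label{ruling}
Let $(S,\Theta)$ be a klt Calabi--Yau surface with $\rho(S)=1$,
$\Theta\ne0$ and $S\not\simeq\PP^2$. Let $\pi\colon Y\to S$ be the minimal
resolution. Then
\[
K_Y+\Theta_Y=\pi^*(K_S+\Theta),\qquad \Theta_Y\ge\pi^*\Theta\ge0,
\]
so $0<\alpha(G)\le1$ for every irreducible curve $G\subset Y$. By (C)
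there is a birational morphism from $Y$ to a Hirzebruch surface $\FF$. Let
$L$ be a general fiber of the ruling $Y\to\FF\to\PP^1$ and put
$\bar L:=\pi(L)$. We have
\begin{equation}
\label{fiber}
\Theta\cdot\bar L\le\Theta_Y\cdot L=2,\qquad
\pi^*\bar L=L+\sum g_iG_i,\quad g_i\ge0,
\end{equation}
where the $G_i$ are the $\pi$-exceptional curves. For every irreducible
curve $G\subset Y$,
\[
0=(K_Y+\Theta_Y)\cdot G\ \ge\ K_Y\cdot G+(1-\alpha(G))\,G^2\ \ge\
-2-\alpha(G)\,G^2.
\]
Consequently
\begin{equation}
\label{negative}
-G^2\le\frac2{\alpha(G)},\qquad K_Y\cdot G\le\frac2{\alpha(G)}.
\end{equation}

\section{Proof of Proposition~\ref{gap}}
Since $1\in\Phi_c$, every nonzero element of $\Phi_c$ is at least
$\delta$. In particular, $\delta\le c$ and $\delta\le\frac12$. Put
$J:=(1-\frac\delta2,1)$. Then
\begin{equation}
\label{star}
\text{$2$ is not a sum of elements of $\Phi_c\cup J$ with a term in $J$.}
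\end{equation}
Indeed, such a sum has one or two terms in $J$, and replacing them by $1$
gives a sum of elements of $\Phi_c$ lying in $(2,2+\delta)$.

Suppose that $a:=\alpha(E)<\delta^2/36$ for some $E$. Extracting $E$ by
(B) if necessary, we get a klt Calabi--Yau surface
\[
(S,\Theta=(1-a)E+\Delta),\qquad \Delta\in\Phi_c,\qquad 1-a\in J.
\]
Run the $E$-positive MMP. It cannot end with a fibration, since the
degree of $\Theta$ on a general fiber would contradict \eqref{star}. So we
may assume that $\rho(S)=1$.

\subsection{The pair $(S,E+\Delta)$ is lc}
(Compare \cite[Lemma~2.2]{Pr2}.) Otherwise the threshold $t$ of $E$ with
respect to $(S,\Delta)$ lies in $J$. Lemma~\ref{local} gives a boundary of
degree $2$ on $\PP^1$ with coefficients \eqref{diff}, where
$b_i\in\Phi_c\cup\{t\}$ and $t$ does occur. A coefficient in which $t$
occurs has $s=1$, because all $b_i\ge\delta$ and $t+\delta>1$. So it
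equals $1-(1-t)/r\in J$. The other coefficients lie in $\Phi_c$ by
Lemma~\ref{closed}. This contradicts \eqref{star}.

\subsection{The number $E^2$ is large}
Let $g$ be the genus of $E^\nu$. From $K_S+E+\Delta\equiv aE$ and (D) we
get
\[
2+aE^2=2g+\deg\Diff(\Delta).
\]
The right side is a sum of elements of $\Phi_c$ by Lemma~\ref{closed}, and
$E^2>0$. Hence $aE^2\ge\delta$, so that
\[
E^2>36/\delta.
\]

\subsection{The ruling}
On $\PP^2$ we would have $(1-a)\deg E\le3$, hence $E^2\le9$. So
$S\not\simeq\PP^2$ and \ref{ruling} applies. By \eqref{fiber},
$E\cdot\bar L\le2/(1-a)<3$. As $\rho(S)=1$,
\[
0<\sum g_i\,(G_i\cdot L)=\bar L^2=\frac{(E\cdot\bar L)^2}{E^2}<\frac\delta4.
\]
Thus at least one $G_i$ meets $L$, and each $G_i$ that does has
$g_i<\delta/4$. For such a curve
$0=G_i\cdot\pi^*\bar L\ge1+g_iG_i^2$, and \eqref{negative} gives
\[
\alpha(G_i)\le\frac2{-G_i^2}\le2g_i<\frac\delta2.
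\]
So every exceptional curve meeting $L$ has its coefficient in $J$, and
there is at least one. The nonexceptional components of $\Theta_Y$ have
coefficients in $\Phi_c\cup J$. Now the equality $\Theta_Y\cdot L=2$
contradicts \eqref{star}. \qed

\section{Proof of the main theorem}

\begin{lemma}
\label{finite}
Fix $\epsilon>0$. Only finitely many $c\in[\epsilon,1]$ admit a
two-dimensional $c$-pair $(S,\Theta)$ with $\rho(S)=1$ and all log
discrepancies at least $\epsilon$.
\end{lemma}

\begin{proof}
Write $\Theta=\sum\vartheta_i\Theta_i$ with
$\vartheta_i=1-(1-k_ic)/m_i>0$ and some $k_i>0$. Then
$k_i,m_i\le1/\epsilon$ and $\vartheta_i\ge\min(\epsilon,\frac12)$. It is
enough to find a relation
\begin{equation}
\label{relation}
\sum n_i\vartheta_i=n,\qquad n_i,\,n\in\NN,
\end{equation}
with $n$ bounded in terms of $\epsilon$. Indeed, this leaves finitely many
linear equations for $c$, and the coefficient of $c$ is positive in each.
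For $S=\PP^2$ use $\deg\Theta=3$. Otherwise we adopt the notation of
\ref{ruling} and first bound $\rho(Y)$.

Factor $Y\to\FF$ into blowups of points $p$. They are crepant for the
images of $\Theta_Y$. Let $H$ be the horizontal part of $\Theta_Y$, let
$H_0$ be its image on $\FF$, and let $\mu_p$ be the multiplicity at $p$ of
the image of $H$. The coefficients of $H$ add up to at most $H\cdot L=2$,
so $K_Y\cdot H\le4/\epsilon$ by \eqref{negative}. Also
$-K_\FF\equiv H_0+vL$ with $v\ge0$, so $-K_\FF\cdot H_0=8-2v\le8$. Hence
\[
\sum_p\mu_p=K_Y\cdot H-K_\FF\cdot H_0\le 8+4/\epsilon.
\]
On each intermediate surface consider, as in \cite{Bie}, the sum
\[
\Psi:=\sum\frac1{\alpha(V)\,\alpha(W)}
\]
over the nodes $V\cap W$ of the reduced fibers. All these $\alpha$ lie in
$[\epsilon,1]$. Let $U$ be the curve obtained by blowing up $p$. If $p$
lies on a single fiber component $V$, then $\alpha(U)=1+\alpha(V)-\mu_p$.
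So $\mu_p\ge\epsilon$, and $\Psi$ grows by at most
$\epsilon^{-2}\le\mu_p\epsilon^{-3}$. If $p=V\cap W$, then
$\alpha(U)=\alpha(V)+\alpha(W)-\mu_p$, and $\Psi$ grows by
\[
\frac1{\alpha(U)\alpha(V)}+\frac1{\alpha(U)\alpha(W)}
-\frac1{\alpha(V)\alpha(W)}
=\frac{\mu_p}{\alpha(U)\alpha(V)\alpha(W)}\le\mu_p\epsilon^{-3}.
\]
The sum $\Psi$ is empty on $\FF$. On $Y$ it has $\rho(Y)-2$ terms, each at
least $1$. Therefore $\rho(Y)\le2+(8+4/\epsilon)\epsilon^{-3}$.

By Hadamard's inequality and \eqref{negative}, the positive integer
$I:=\det(-G_i\cdot G_j)$ is at most $(2/\epsilon)^{\rho(Y)}$ (we put $I=1$
if $S$ is smooth). By Cramer's rule $I\pi^*\bar L$ is an integral divisor,
so $I\bar L$ has integral intersection with every Weil divisor on $S$.
Since $\bar L$ is ample, \eqref{relation} holds with
$n_i=I\bar L\cdot\Theta_i$ and $n=-I\bar L\cdot K_S\le2I$.
\end{proof}

\begin{lemma}
\label{limit}
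Let distinct numbers $c_n\in(0,1]$ converge to $c_\infty>0$. Suppose that
$c_\infty\notin\N$, or that $c_n<c_\infty$ for all $n$. Then there is
$\delta>0$ such that, for all $n\gg0$, the number $c_n$ has gap $\delta$
and does not lie in $\N$.
\end{lemma}

\begin{proof}
If not, then along a subsequence there are sums
\[
s_n=\sum_j\left(1-\frac{1-k_{n,j}c_n}{m_{n,j}}\right)\longrightarrow2
\]
of nonzero elements of $\Phi_{c_n}$ such that either $s_n>2$, or $s_n=2$
and some $k_{n,j}>0$. Here $m_{n,j}=\infty$ is allowed only when
$k_{n,j}=0$. The terms are at least $\min(c_n,\frac12)$, and
$k_{n,j}\le1/c_n$. So we may assume that the number of terms and the
$k_j:=k_{n,j}$ are independent of $n$, and that each $m_{n,j}$ is constant
or tends to infinity. Put
\[
m_j:=\lim_n m_{n,j}\in\NN\cup\{\infty\},\qquad
\ell(t):=\sum_j\left(1-\frac{1-k_jt}{m_j}\right).
\]
The function $\ell$ is affine and nondecreasing, and $\ell(c_\infty)=2$.
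Termwise comparison gives $\ell(c_n)\ge s_n\ge2$.

If $\ell$ is not constant, then $c_\infty\in\N$ and $c_n\ge c_\infty$,
against the hypothesis. If $\ell$ is constant, then $\ell(c_n)=s_n=2$. So
some $k_j>0$, and for this $j$ we have $m_{n,j}<m_j=\infty$. Equality of
the $j$-th terms now gives $k_jc_n=1$ for all $n$, although the $c_n$ are
distinct.
\end{proof}

\begin{corollary}
\label{all}
The set $\T_3$ contains no infinite strictly increasing sequence, and
$\partial\T_3\cap(0,1]\subset\N\setminus\{1\}$.
\end{corollary}

\begin{proof}
If either assertion fails, $\T_3$ contains a sequence $c_n$ as in
Lemma~\ref{limit}. Take $\delta$ from that lemma and let $n\gg0$.
Corollary~\ref{reduction} gives a two-dimensional klt $c_n$-pair of Picard
number one. By Proposition~\ref{gap} its log discrepancies are at least
$\epsilon:=\delta^2/36$. Since $c_n\ge\delta\ge\epsilon$, this contradicts
Lemma~\ref{finite}.
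\end{proof}

\subsection{}
We now deduce Theorem~\ref{main}. By Corollaries~\ref{all}
and~\ref{reduction}, both $\partial\T_3\cap(\frac12,1]$ and
$\T_2\cap(\frac12,1)$ are contained in $\N\cap(\frac12,1)$. Let
$c=\frac12+u$ belong to the last set, and write
\[
\sum_j\left(1-\frac{1-k_jc}{m_j}\right)=2
\]
with nonzero terms and some $k_j>0$. Here $k_j\in\{0,1\}$. All terms lie
in $[\frac12,1]$ and one lies in $(\frac12,1)$. So there are exactly three
terms, and none equals $1$. In terms of the integers
$q_j:=(1+k_j)m_j\ge2$ the equation reads
\[
\frac1{q_1}+\frac1{q_2}+\frac1{q_3}-1=2u\sum_{k_j=1}\frac1{q_j}>0.
\]
Up to order, $(q_1,q_2,q_3)$ is therefore $(2,2,q)$, $(2,3,3)$, $(2,3,4)$
or $(2,3,5)$. The left side equals $2/N$ with $N=2q$, $12$, $24$ or $60$
respectively, and each $q_j$ divides $N$. Thus $1/u=\sum_{k_j=1}N/q_j$ is
an integer $n$, and $n\ge3$ because $c<1$.

For the opposite inclusions, recall that the hypersurface
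$\sum x_i^{e_i}=0$ in affine space has threshold $\min(1,\sum1/e_i)$
\cite[8.14, 8.15]{Ko2}. For $n\ge3$ the curve $x^2+y^n=0$ gives
$\frac12+\frac1n\in\T_2$, and the surfaces $x^2+y^n+z^m=0$ with
$m\to\infty$ give $\frac12+\frac1n\in\partial\T_3$. Finally, the curve
$x^4+y^4=0$ gives $\frac12\in\T_2$, and $\frac12\in\partial\T_3$ because
$\partial\T_3$ is closed. \qed

\subsection*{Remark}
Corollary~\ref{all} is not restricted to $[\frac12,1]$. Its first
assertion is Alexeev's ACC theorem for $\T_3$ \cite{A1}. Its second,
combined with the constructions by cones and cyclic covers in
\cite[6.2--6.4]{MP}, recovers the description of all accumulation points
of $\T_3$ in \cite[Th.~1.1]{MP}.

\begin{thebibliography}{BCHM}

\bibitem[A1]{A1}
V.~Alexeev, \emph{Two two-dimensional terminations},
Duke Math. J. \textbf{69} (1993), 527--545.

\bibitem[A2]{A2}
V.~Alexeev, \emph{Boundedness and $K^2$ for log surfaces},
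Internat. J. Math. \textbf{5} (1994), 779--810.

\bibitem[AM]{AM}
V.~Alexeev and S.~Mori, \emph{Bounding singular surfaces of general type},
in: Algebra, arithmetic and geometry with applications, Springer, 2004,
143--174.

\bibitem[B]{Bie}
P.~Bie, \emph{Sharp volume bounds in Picard number one and polynomial
bounds for log Calabi--Yau surfaces}, arXiv:2609.23763.

\bibitem[BCHM]{BCHM}
C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of
minimal models for varieties of log general type},
J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[HMX]{HMX}
C.~Hacon, J.~McKernan and C.~Xu, \emph{ACC for log canonical thresholds},
Ann. of Math. \textbf{180} (2014), 523--571.

\bibitem[K1]{Ko1}
J.~Koll\'ar, \emph{Log surfaces of general type; some remarks},
Contemp. Math. \textbf{162} (1994), 261--275.

\bibitem[K2]{Ko2}
J.~Koll\'ar, \emph{Singularities of pairs},
Proc. Sympos. Pure Math. \textbf{62}, Part 1 (1997), 221--287.

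\bibitem[K3]{Ko3}
J.~Koll\'ar, \emph{Singularities of the minimal model program},
Cambridge Univ. Press, 2013.

\bibitem[KK]{KK}
J.~Koll\'ar and S.~Kov\'acs, \emph{Log canonical singularities are Du
Bois}, J. Amer. Math. Soc. \textbf{23} (2010), 791--813.

\bibitem[KM]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge Univ. Press, 1998.

\bibitem[MP]{MP}
J.~McKernan and Yu.~Prokhorov, \emph{Threefold thresholds},
Manuscripta Math. \textbf{114} (2004), 281--304; arXiv:math/0304152.

\bibitem[P1]{Pr1}
Yu.~Prokhorov, \emph{A note on log canonical thresholds},
arXiv:math/0102090.

\bibitem[P2]{Pr2}
Yu.~Prokhorov, \emph{On log canonical thresholds, II},
Comm. Algebra \textbf{30} (2002); arXiv:math/0104251.

\bibitem[S]{Sh}
V.~V.~Shokurov, \emph{$3$-fold log flips},
Russian Acad. Sci. Izv. Math. \textbf{40} (1993), 95--202.

\end{thebibliography}
\end{document}
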